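# Determination of the Z′ weak phase from semileptonic decays $B\to\pi l^+l^-$ and $B\to\rho l^+l^-$ without hadronic input

Claude

*Autonomous unpublished manuscript*

**Abstract**

The decays $B\to\pi l^+l^-$ and $B\to\rho l^+l^-$ have been proposed as probes of a non-universal Z′ boson. The predicted deviations from the standard model (SM) depend on form factors and on non-local up- and charm-quark amplitudes, which carry their own weak phases. We remove this dependence for the axial lepton coupling. We show that the flavour-tagged, time-dependent angular distribution of $B^0\to\rho^0l^+l^-$ at one dilepton mass generically fixes the vector and axial transversity amplitudes up to discrete ambiguities. This gives a closed formula for the phase of the axial coupling relative to $B^0$–$\bar B^0$ mixing, which vanishes in the SM. The formula contains only observables. It holds to all orders in QCD and lowest order in QED, for $l=e,\mu,\tau$ and for both quark chiralities. For bins of any width we derive a sum rule for forward-backward asymmetries and a bound on CP asymmetries, both valid for arbitrary non-local amplitudes. For $B^0\to\pi^0l^+l^-$ we find the exact allowed region of the CP asymmetries for light leptons, and a moment which isolates the phase for $l=\tau$.

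## 1. Introduction

Decays induced by the flavour changing neutral current $b\to dl^+l^-$ are now measured differentially. LHCb has reported the branching fraction and CP asymmetry of $B^\pm\to\pi^\pm\mu^+\mu^-$ in bins of the dilepton mass squared $q^2$. The branching fraction differs from the SM by between $1.4\sigma$ and $3.8\sigma$, depending on the prediction used [1]. Time-dependent CP asymmetries have also been measured in $B^0\to K_S\mu^+\mu^-$ [2]. It is therefore important to know which signals of new physics (NP) cannot be imitated by hadronic effects.

Nayek, Maji and Sahoo [3] computed branching ratios and forward-backward (FB), CP and polarization asymmetries of $B\to\pi l^+l^-$ and $B\to\rho l^+l^-$ in a non-universal Z′ model. They found sizeable deviations from the SM, using fixed form factors and a resonance model for the quark loops. The non-local amplitudes have been estimated with QCD factorization [4] and with sum rules and dispersion relations [5], and it has been proposed to fit a model of them to data [6]. Global analyses and further Z′ studies are given in [7–9]. The most recent of these [9] keeps the up-quark term at its factorized value and relates the charm term to $b\to s$ by SU(3). All of these studies need a description of the non-local amplitudes. London, Sinha and Sinha [10] showed that the weak phase of a $b\to d$ penguin amplitude cannot be measured without some theoretical input.

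We build on three earlier ideas. The first is that non-local terms do not affect the axial lepton current. Mandal, Sinha and Das [11] used this in $B\to K^*l^+l^-$, with one hadronic parameter as input. The second is that the angular distribution without mixing has a continuous U(2) symmetry, which prevents a determination of the amplitudes [12]. The third, and closest, is due to Descotes-Genon and Virto [13]. They showed that four coefficients of $\sin\Delta mt$ are not invariant under this symmetry, and they built two observables in which form factors cancel at leading order at large recoil. Time-dependent observables and their measurement are studied further in [14–16]. The purely leptonic decay also gives a clean phase [17], but only for $C_{10}-C_{10}'$, and it is helicity suppressed.

Here we invert the time-dependent distribution completely. The only input needed in the sense of [10] is that the photon couples to the vector lepton current. The main result is eq. (20), and its counterparts for finite bins are eqs. (25) and (27). To our knowledge these results are new.

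Sec. 2 contains the formalism. Secs. 3 and 4 treat the $\pi$ and $\rho$ modes. Sec. 5 identifies which Z′ couplings can be determined and which cannot. Sec. 6 gives a worked example and numerical estimates, and Sec. 7 concludes.

## 2. General Formalism

With $\lambda_t=V_{tb}V_{td}^*$, the effective Hamiltonian is

$$H_{eff}=-\frac{G_F\alpha\lambda_t}{\sqrt2\pi}\Big[(\bar d_L\gamma_\mu b_L)\,\bar l\gamma^\mu(C_9+C_{10}\gamma_5)l+(\bar d_R\gamma_\mu b_R)\,\bar l\gamma^\mu(C_9'+C_{10}'\gamma_5)l\Big]+H_{had}+h.c.\tag{1}$$

The coefficients may be complex and may depend on the lepton flavour. In the SM, $C_{9,10}$ are real and $C'_{9,10}$ are negligible. $H_{had}$ contains all dipole and four-quark operators, including any generated by NP. We work to lowest order in QED, so $H_{had}$ produces the lepton pair through one photon.

Let $V_\lambda$ and $A_\lambda$ be the amplitudes of the vector and axial lepton currents for the meson containing a $b$ quark. Bars denote the CP-conjugate amplitudes. The label is $\lambda=\pi$ for the pion and $\lambda=0,\parallel,\perp$ for the $\rho$. After removing the phase of $\lambda_t$,

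$$V_\lambda=C_9^\pm F_\lambda+H_\lambda,\qquad \bar V_\lambda=C_9^{\pm*}F_\lambda+\bar H_\lambda,\qquad A_\lambda=C_{10}^\pm F_\lambda,\qquad \bar A_\lambda=A_\lambda^*.\tag{2}$$

Here $C_i^\pm=C_i\pm C_i'$, with the upper sign for $\lambda=\pi,\perp$ and the lower sign for $\lambda=0,\parallel$ [18, 19]. The $F_\lambda(q^2)$ are local form factors times kinematic factors, and they are real by time-reversal invariance of QCD. They are normalized so that $d\Gamma/dq^2=\sum_\lambda(|V_\lambda|^2+|A_\lambda|^2)$ for massless leptons.

In the SM the photon-mediated terms are

$$H_\lambda=h_\lambda^c+\lambda_uh_\lambda^u,\qquad \bar H_\lambda=h_\lambda^c+\lambda_u^*h_\lambda^u,\qquad \lambda_u=V_{ub}V_{ud}^*/\lambda_t,\tag{3}$$

where $h_\lambda^{c,u}$ contain strong phases. We treat $H_\lambda$ and $\bar H_\lambda$ as **arbitrary, independent complex functions** of $q^2$.

The $\rho$ need not be narrow. At fixed dipion mass in the elastic region, the three P-wave form factors have a common phase by Watson's theorem. Removing it from all amplitudes restores eq. (2). We neglect $\rho$–$\omega$ mixing and assume that the P-wave has been separated from the other partial waves.

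For neutral mesons we neglect CP violation in mixing and the width difference. Let $\phi_\Delta=\arg(M_{12}/M_{12}^{SM})$ be the NP phase of the mixing amplitude. We absorb it by multiplying unbarred amplitudes by $e^{-i\phi_\Delta/2}$ and barred ones by $e^{i\phi_\Delta/2}$, which preserves $\bar A_\lambda=A_\lambda^*$. Omitting the common exponential, the amplitudes $X=V,A$ of an initial $\bar B^0$ are [13]

$$X_\lambda(t)=c\,X_\lambda+i\,s\,\eta_\lambda\bar X_\lambda,\qquad c=\cos\frac{\Delta mt}{2},\quad s=\sin\frac{\Delta mt}{2}.\tag{4}$$

The CP parities are $\eta_\perp=-1$ and $\eta_\lambda=+1$ otherwise. An initial $B^0$ corresponds, up to a phase, to $(c,s)\to(s,-c)$.

The phases that we wish to measure are

$$2\phi_\pm=\arg\big[(C_{10}^\pm)^2\big]-\phi_\Delta .\tag{5}$$

Both vanish in the SM. We write $\phi_\lambda$ for the one which belongs to $\lambda$. Eq. (4) then gives

$$|A_\lambda(t)|^2=|A_\lambda|^2\,(1+\eta_\lambda\sin2\phi_\lambda\,\sin\Delta mt).\tag{6}$$

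Finally, let $\langle\cdots\rangle$ denote integration over a $q^2$ bin. The direct and mixing-induced CP asymmetries $\mathcal C_\lambda,\mathcal S_\lambda$ and the axial fraction $x_\lambda$ are defined by

$$\big\langle|V_\lambda(t)|^2+|A_\lambda(t)|^2\big\rangle=\Gamma_\lambda\,(1+\mathcal C_\lambda\cos\Delta mt+\mathcal S_\lambda\sin\Delta mt),\qquad x_\lambda=\frac{\langle|A_\lambda|^2\rangle}{\Gamma_\lambda}.\tag{7}$$

## 3. $B\to\pi l^+l^-$ decay mode

### I. Differential decay rate

Let $z=\cos\theta_l$, where $\theta_l$ is the lepton helicity angle, and let $\beta^2=1-4m_l^2/q^2$. For the Hamiltonian (1), the distribution of [19] takes the form

$$\frac{d^2\Gamma}{dq^2dz}=\frac34\Big[(|V_\pi|^2+|A_\pi|^2)(1-\beta^2z^2)+(1-\beta^2)(r^2-1)|A_\pi|^2\Big].\tag{8}$$

Here $r=(m_B^2-m_\pi^2)f_0/(2m_B|\vec p_\pi|f_+)$, where $f_0$ and $f_+$ are the scalar and vector form factors. The $r^2$ term comes from the timelike amplitude, which has the same coupling and CP parity as $A_\pi$. Eq. (8) therefore also holds with the amplitudes (4).

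### II. CP violation

Subtracting eq. (6) from eq. (7) gives, for any $\lambda$,

$$\langle|V_\lambda(t)|^2\rangle=\Gamma_\lambda\big[1-x_\lambda+\mathcal C_\lambda\cos\Delta mt+(\mathcal S_\lambda-\eta_\lambda x_\lambda\sin2\phi_\lambda)\sin\Delta mt\big].$$

The right side is non-negative for all $t$ if and only if

$$\sqrt{\mathcal C_\lambda^2+(\mathcal S_\lambda-\eta_\lambda x_\lambda\sin2\phi_\lambda)^2}\le1-x_\lambda .\tag{9}$$

Conversely, a non-negative quadratic form in $(c,s)$ is a sum of two squares of real linear forms. It can thus be written as $|cV+is\eta\bar V|^2$, so every point of the disc (9) is attained.

For massless leptons, eq. (7) contains all the information in eq. (8). The disc is then exactly what can be predicted for the pion mode without knowing $H_\pi$ and $\bar H_\pi$. A point with $\sqrt{\mathcal C_\pi^2+\mathcal S_\pi^2}>1-x_\pi$ requires a new phase, and no other point does.

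For $l=\tau$ the mass term helps. The weight $w(z)=2\beta^2+\frac52(3-\beta^2)(3z^2-1)$ satisfies $\int_{-1}^1w\,(1-\beta^2z^2)\,dz=0$ and $\int_{-1}^1w\,dz=4\beta^2$. Hence

$$\int_{-1}^1dz\,w(z)\frac{d^2\Gamma(t)}{dq^2dz}=3\beta^2(1-\beta^2)(r^2-1)|A_\pi|^2\,(1+\sin2\phi_+\sin\Delta mt).\tag{10}$$

In any bin where this moment is non-zero, its mixing-induced asymmetry is exactly $\sin2\phi_+$. The moment is proportional to $m_l^2/q^2$, so for light leptons we turn to the $\rho$ mode.

## 4. $B\to\rho l^+l^-$ decay mode

### I. Angular distribution

Define the chiral amplitudes $L_\lambda=(V_\lambda-A_\lambda)/\sqrt2$ and $R_\lambda=(V_\lambda+A_\lambda)/\sqrt2$. Put $\Sigma_{ab}=L_aL_b^*+R_aR_b^*$ and $\Delta_{ab}=L_aL_b^*-R_aR_b^*$. Nine of the standard angular coefficients of $\rho^0(\to\pi^+\pi^-)l^+l^-$ are, for any lepton mass [13, 18],

$$\begin{aligned}
&J_{2c}=-\beta^2\Sigma_{00},&&2J_{2s}-J_3=\beta^2\Sigma_{\parallel\parallel},&&2J_{2s}+J_3=\beta^2\Sigma_{\perp\perp},\\
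&J_4=\tfrac{\beta^2}{\sqrt2}\,\mathrm{Re}\,\Sigma_{0\parallel},&&J_8=\tfrac{\beta^2}{\sqrt2}\,\mathrm{Im}\,\Sigma_{0\perp},&&J_9=-\beta^2\,\mathrm{Im}\,\Sigma_{\parallel\perp},\\
&J_7=\sqrt2\beta\,\mathrm{Im}\,\Delta_{0\parallel},&&J_5=\sqrt2\beta\,\mathrm{Re}\,\Delta_{0\perp},&&J_{6s}=2\beta\,\mathrm{Re}\,\Delta_{\parallel\perp}.
\end{aligned}\tag{11}$$

The angles are defined from the final state alone, in the same way for both initial flavours. These coefficients determine the Hermitian $3\times3$ matrix

$$G_{\lambda\lambda}=\Sigma_{\lambda\lambda},\qquad G_{0\parallel}=\mathrm{Re}\,\Sigma_{0\parallel}+i\,\mathrm{Im}\,\Delta_{0\parallel},\qquad G_{a\perp}=\mathrm{Im}\,\Sigma_{a\perp}-i\,\mathrm{Re}\,\Delta_{a\perp}\quad(a=0,\parallel).\tag{12}$$

For $X=L,R,V,A$, introduce the column $\mathbf X=(X_0,X_\parallel,iX_\perp)^T$. Comparing entries shows that $G=\mathbf L\mathbf L^\dagger+\mathbf R^*\mathbf R^T$, which is the structure behind the symmetry of [12]. We use the equivalent factorization

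$$G=NN^\dagger,\qquad N=\big(\mathrm{Re}\,\mathbf V-i\,\mathrm{Im}\,\mathbf A,\ \ \mathrm{Im}\,\mathbf V+i\,\mathrm{Re}\,\mathbf A\big).\tag{13}$$

It holds because $N(1,i)^T/\sqrt2=\mathbf L$ and $N(1,-i)^T/\sqrt2=\mathbf R^*$. The real part of the $3\times2$ matrix $N$ contains all the photon-mediated terms, and its imaginary part is purely axial. Without mixing, the freedom $N\to NU$ with $U\in\mathrm U(2)$ prevents us from separating the two.

By eq. (4), $\mathbf V(t)$ and $\mathbf A(t)$ are linear in the real numbers $c$ and $s$. Thus $N(t)=cN_1+sN_2$, and

$$\begin{gathered}G(t)=c^2P+s^2Q+cs\,S,\\ P=N_1N_1^\dagger,\qquad Q=N_2N_2^\dagger,\qquad S=K+K^\dagger,\qquad K=N_1N_2^\dagger .\end{gathered}\tag{14}$$

The constant, $\cos\Delta mt$ and $\sin\Delta mt$ terms of $G(t)$ are $(P+Q)/2$, $(P-Q)/2$ and $S/2$. A tagged analysis therefore measures $P$, $Q$ and $S$.

### II. Separation of vector and axial amplitudes

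**(a) The matrix $K$.** Only the Hermitian part of $K$ is measured directly, but the rest can be recovered. Since $P$ and $Q$ have rank at most two, there are non-zero vectors with $Pp_1=0$ and $Qp_2=0$. They obey $N_1^\dagger p_1=N_2^\dagger p_2=0$. For the $2\times2$ matrix $W=(N_2^\dagger p_1,\,N_1^\dagger p_2)$ it follows that

$$N_1W=(Sp_1,Pp_2),\qquad N_2W=(Qp_1,Sp_2),\qquad g\equiv W^\dagger W=\begin{pmatrix}p_1^\dagger Qp_1&p_1^\dagger Sp_2\\p_2^\dagger Sp_1&p_2^\dagger Pp_2\end{pmatrix}.\tag{15}$$

If $\det g\ne0$, then $Wg^{-1}W^\dagger=1$. Inserting this between $N_1$ and $N_2^\dagger$ gives $K$ in terms of observables:

$$K=(Sp_1,Pp_2)\,g^{-1}\,(Qp_1,Sp_2)^\dagger .\tag{16}$$

**(b) A purely vector amplitude.** $A_0$ and $A_\parallel$ have the same coupling and the same CP parity. The real vector $e=(F_\parallel,-F_0,0)^T$ therefore obeys $e^T\mathbf A(t)=0$ at all times. By eq. (13), the two-component vectors $n_k=N_k^\dagger e$ are real. Then $e^TKe=n_1^Tn_2$ is real, so

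$$e_0^2\,\mathrm{Im}K_{00}+e_0e_\parallel\,\mathrm{Im}(K_{0\parallel}+K_{\parallel0})+e_\parallel^2\,\mathrm{Im}K_{\parallel\parallel}=0 .\tag{17}$$

Unless all its coefficients vanish, this equation leaves at most two directions for $e$. The ratio $F_0/F_\parallel$ is thus obtained from the data.

**(c) The axial amplitudes.** The real matrix $n=(n_1,n_2)$ satisfies $N_1n=(Pe,Ke)$ and $N_2n=(K^\dagger e,Qe)$. Let $m_{k\lambda}$ be row $\lambda$ of $\mathrm{Im}(N_kn)$, and let $\gamma=n^Tn$. Explicitly,

$$m_{1\lambda}=\mathrm{Im}\big((Pe)_\lambda,(Ke)_\lambda\big),\qquad m_{2\lambda}=\mathrm{Im}\big((K^\dagger e)_\lambda,(Qe)_\lambda\big),\qquad \gamma=\begin{pmatrix}e^TPe&e^TKe\\e^TKe&e^TQe\end{pmatrix}.\tag{18}$$

Suppose that $\det\gamma\neq0$. Because $n$ is real, row $\lambda$ of $\mathrm{Im}\,N(t)$ equals $(c\,m_{1\lambda}+s\,m_{2\lambda})n^{-1}$. By eq. (13) this row has length $|A_\lambda(t)|$, so

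$$|A_\lambda(t)|^2=(c\,m_{1\lambda}+s\,m_{2\lambda})\,\gamma^{-1}(c\,m_{1\lambda}+s\,m_{2\lambda})^T.\tag{19}$$

Comparison with eq. (6) gives our main result:

$$\boxed{\;|A_\lambda|^2=m_{1\lambda}\gamma^{-1}m_{1\lambda}^T=m_{2\lambda}\gamma^{-1}m_{2\lambda}^T,\qquad \sin2\phi_\lambda=\eta_\lambda\,\frac{m_{1\lambda}\gamma^{-1}m_{2\lambda}^T}{m_{1\lambda}\gamma^{-1}m_{1\lambda}^T}\;}\tag{20}$$

The right sides contain only measured quantities. The choice $\lambda=0,\parallel$ gives $\sin2\phi_-$, and $\lambda=\perp$ gives $\sin2\phi_+$. Both must be independent of $q^2$, and both vanish in the SM.

We have assumed that $\det g\ne0$, that $\det\gamma\ne0$ and that eq. (17) is non-trivial. All three conditions can be checked on the data. Appendix A proves that they hold outside a set of amplitudes of measure zero. It also proves that, outside such a set, the wrong root of eq. (17) gives unequal values for the two expressions for $|A_\perp|^2$ and is thereby excluded.

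**(d) Remaining ambiguities.** The matrix $\gamma$ fixes $n$ up to a real orthogonal transformation, so $N(t)$ is known up to $N\to NO$ with $O\in\mathrm O(2)$. By eq. (13), a rotation multiplies $\mathbf V(t)$ and $\mathbf A(t)$ by a common phase. A reflection combines such a phase with $(\mathbf V,\mathbf A)\to(\mathbf V^*,-\mathbf A^*)$. Imposing $\bar A_\lambda=A_\lambda^*$ in eq. (4) restricts the phase to $\pm1$ for a rotation and to $\pm i$ for a reflection. Apart from an overall sign, only one transformation remains:

$$\mathbf V(t)\to-i\,\mathbf V(t)^*,\qquad \mathbf A(t)\to i\,\mathbf A(t)^*.\tag{21}$$

It sends $2\phi_\pm\to\pi-2\phi_\pm$. It also reverses the sign of

$$\mathrm{Re}(A_\perp A_\parallel^*)=F_\perp F_\parallel\,(|C_{10}|^2-|C_{10}'|^2).$$

If $|C_{10}|>|C'_{10}|$, the known sign of $F_\perp F_\parallel$ removes this ambiguity. All of $V_\lambda$, $\bar V_\lambda$ and $A_\lambda$ are then determined up to one common sign.

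### III. FB asymmetry

Eq. (20) is non-linear in the data and applies at fixed $q^2$. For $C_{10}'=0$, as in the SM and in the model of [3], there is also a linear relation. It connects the FB asymmetry $J_{6s}$ with its azimuthal partners $J_5$ and $J_7$. Define

$$T(t)=\frac{F_\parallel}{F_\perp}\frac{J_5(t)}{\sqrt2}-\frac{F_0}{F_\perp}\frac{J_{6s}(t)}{2}+i\,\frac{J_7(t)}{\sqrt2}\equiv T_u+T_c\cos\Delta mt+T_s\sin\Delta mt .\tag{22}$$

Now $\phi_+=\phi_-\equiv\phi$, and $A_\lambda=F_\lambda a$ with $a/a^*=e^{2i\phi}$. Put $v(t)=F_\parallel V_0(t)-F_0V_\parallel(t)=cv+is\bar v$. Since $\Delta_{ab}=-(V_aA_b^*+A_aV_b^*)$, the terms containing $V_\perp$ cancel and

$$\begin{aligned}-T(t)/\beta&=\mathrm{Re}\big[v(t)(ca^*+isa)\big]+i\,\mathrm{Im}\big[v(t)(ca^*-isa)\big]\\&=a^*\big[c\,v(t)-is\,v(t)^*\big]\\&=a^*\big[c^2v-s^2\bar v^*+ics(\bar v-v^*)\big].\end{aligned}\tag{23}$$

With $d=v-\bar v^*$, the three coefficients are

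$$T_u=-\tfrac{\beta}{2}a^*d,\qquad T_c=-\tfrac\beta2a^*(v+\bar v^*),\qquad T_s=\tfrac{i\beta}{2}a^*d^* .\tag{24}$$

The same hadronic quantity appears in $T_u$ and $T_s$. Eliminating it and integrating over $q^2$, we obtain

$$\boxed{\;\langle T_s\rangle=-i\,e^{-2i\phi}\,\langle T_u\rangle^*\;}\tag{25}$$

This holds for any bin and any $H_\lambda,\bar H_\lambda$. Its only inputs are two ratios of local form factors, which are measurable in $B\to\rho l\nu$. Appendix B shows that $P$, $Q$ and $S$ obey no other linear relation of this kind in the SM.

Eq. (25) determines $e^{2i\phi}$ whenever $\langle T_u\rangle\ne0$. By eq. (3), $H_\lambda-\bar H_\lambda^*=2i(\mathrm{Im}\,h^c_\lambda+\lambda_u\mathrm{Im}\,h_\lambda^u)$. The sum rule therefore needs strong phases to be present, although their values are not required.

### IV. CP violation

A second test for finite bins needs no strong phase and allows $C_{10}'\neq0$. Let $y_k$ be the $\perp$ row of $\mathrm{Im}\,N_k$. Then

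$$\mathrm{Im}[(P-Q)e]_\perp=y_1n_1-y_2n_2,\qquad |y_1|=|y_2|=|A_\perp|,\qquad |n_1|^2+|n_2|^2=e^T(P+Q)e.$$

The Cauchy–Schwarz inequality, applied to the sum and the $q^2$ integral together, gives

$$x_\perp\ge x_{\min}\equiv\frac{\big\langle\mathrm{Im}[(P-Q)e]_\perp\big\rangle^2}{\big\langle e^T(P+Q)e\big\rangle\,\big\langle P_{\perp\perp}+Q_{\perp\perp}\big\rangle}.\tag{26}$$

Eq. (9) remains true when $x_\perp$ is replaced by a smaller non-negative number, because subtracting only part of the axial rate still leaves a non-negative function. Therefore

$$\sqrt{\mathcal C_\perp^2+(\mathcal S_\perp+x_{\min}\sin2\phi_+)^2}\le1-x_{\min}.\tag{27}$$

The only hadronic input is $F_0/F_\parallel$. The example of Sec. 6 saturates this bound.

### V. Polarization asymmetry

For light leptons the longitudinal polarization of $l^-$ is

$$P_L=\frac{\sum_\lambda(|R_\lambda|^2-|L_\lambda|^2)}{\sum_\lambda(|R_\lambda|^2+|L_\lambda|^2)}=\frac{2\sum_\lambda\mathrm{Re}(V_\lambda A_\lambda^*)}{\sum_\lambda(|V_\lambda|^2+|A_\lambda|^2)}.\tag{28}$$

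It changes sign under eq. (21) and is otherwise fixed by the reconstruction. This observable of [3] can thus be obtained for electrons and muons without measuring their spins.

## 5. Contribution of the Z′ gauge boson

In the model of [3], the Z′ has a left-handed $b$–$d$ coupling $|B_{db}|e^{-i\varphi_{db}}$ and lepton couplings $S_{LL}$ and $D_{LL}$. Measuring the phase relative to that of $\lambda_t$, we have

$$C_9=C_9^{SM}+\kappa S_{LL}e^{-i\varphi_{db}},\qquad C_{10}=C_{10}^{SM}+\kappa D_{LL}e^{-i\varphi_{db}},\qquad \kappa=\frac{4\pi|B_{db}|}{\alpha|\lambda_t|}.\tag{29}$$

We first show that mixing is necessary, by a rephasing argument like that of [10]. Fix the lepton flavour and let $\theta=\arg(C_{10}/C_{10}^{SM})$. Without mixing, no observable changes if all unbarred amplitudes in eq. (2) are multiplied by $e^{-i\theta}$ and all barred ones by $e^{i\theta}$. This makes $C_{10}$ real. The new vector amplitudes can again be written as in eq. (2), with $C_9=C_9^{SM}$ and redefined $H_\lambda,\bar H_\lambda$.

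It follows that the branching ratio and the FB, direct CP and polarization asymmetries cannot establish a new weak phase unless the non-local terms are constrained. Without such a constraint they are sensitive to the Z′ only through $|C_{10}|$.

With mixing, Sec. 4 gives $2\phi=2\theta-\phi_\Delta$. The modulus of $C_{10}$ follows from the usual normalization to the charged-current decay. For light leptons, isospin symmetry and a SM $b\to u$ current give

$$\frac{|A_\lambda|^2}{d\Gamma_\lambda(B^-\to\rho^0l^-\bar\nu)/dq^2}=2\left|\frac{\alpha\lambda_tC_{10}^\pm}{4\pi V_{ub}}\right|^2,\tag{30}$$

where the factor 2 counts the lepton chiralities. The numerator is supplied by eq. (20), so this ratio has no non-local correction. The phase $\phi_\Delta$ is obtained by comparing the measured mixing phase with tree-level CKM determinations. The axial Z′ coupling is then

$$\kappa D_{LL}e^{-i\varphi_{db}}=\pm|C_{10}|\,e^{i(\phi+\phi_\Delta/2)}-C_{10}^{SM},\tag{31}$$

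where the two signs reflect the unobservable overall sign of the amplitudes.

For the vector coupling, we use the fact that $H_\lambda/F_\lambda$ is the same for all leptons. Eq. (2) gives

$$\kappa\,(S_{LL}^{\mu}-S_{LL}^{e})\,e^{-i\varphi_{db}}=C_{10}^\mu\Big(\frac{V_\lambda}{A_\lambda}\Big)_\mu-C_{10}^e\Big(\frac{V_\lambda}{A_\lambda}\Big)_e .\tag{32}$$

A lepton-universal shift $C_9\to C_9+\delta$ is cancelled exactly by $H_\lambda\to H_\lambda-\delta F_\lambda$ and $\bar H_\lambda\to\bar H_\lambda-\delta^*F_\lambda$. No measurement of these decays can detect it while the non-local terms are arbitrary. Up to signs, eqs. (31) and (32) thus determine every combination of the electron and muon couplings in eq. (29) that can be determined under this condition.

## 6. Numerical Analysis

### I. A worked example

We illustrate the method with amplitudes chosen so that each step can be checked by hand. They have no NP phase, but they have large CP violation in the vector part. In arbitrary units and in the order $(0,\parallel,\perp)$,

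$$A_\lambda=(1,1,-1),\qquad V_\lambda=(-1,0,-i),\qquad \bar V_\lambda=(-1,0,2).\tag{33}$$

The observable matrices are

$$P=\begin{pmatrix}2&1&-1+i\\1&1&0\\-1-i&0&2\end{pmatrix},\quad Q=\begin{pmatrix}2&1&-3i\\1&1&-2i\\3i&2i&5\end{pmatrix},\quad S=\begin{pmatrix}0&0&-4-i\\0&0&-2-i\\-4+i&-2+i&4\end{pmatrix}.\tag{34}$$

The CP asymmetries $\mathcal C_\perp=-3/7$ and $\mathcal S_\perp=4/7$ might be mistaken for NP.

We now use only eq. (34). The null vectors are $p_1=(1-i,-1+i,1)^T$ and $p_2=(i,i,1)^T$, and eqs. (15) and (16) give

$$g=\begin{pmatrix}9&-8i\\8i&9\end{pmatrix},\qquad K=\begin{pmatrix}-2i&-i&-3\\-i&0&-1\\-1+i&-1+i&2+2i\end{pmatrix}.\tag{35}$$

Eq. (17) becomes $e_0(e_0+e_\parallel)=0$. The two roots are listed in Table 1, and $\gamma$ is the unit matrix for both.

**Table 1.** The two roots of eq. (17) for the data (34).

| $e^T$ | $m_{1\perp}$ | $m_{2\perp}$ | Two values of $\lvert A_\perp\rvert^2$ in eq. (20) | Result |
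|---|---|---|---|---|
| $(1,-1,0)$ | $(-1,0)$ | $(0,1)$ | 1 and 1 | $\sin2\phi_+=0$ |
| $(0,1,0)$ | $(0,1)$ | $(0,2)$ | 1 and 4 | excluded |

The first root also gives $m_{1\parallel}=(0,-1)$ and $m_{2\parallel}=(1,0)$, so $\sin2\phi_-=0$. The method correctly assigns all the CP violation to the vector amplitudes. Here $x_{\min}=2/7$, and both sides of eq. (27) equal $5/7$.

### II. Size of the Z′ effect

Table 2 evaluates eq. (29) with the inputs of [3]: $C_{10}^{SM}=-4.642$, $\alpha=1/137$, $|\lambda_t|=0.011$ and $D_{LL}=-0.04$. These benchmarks are used for comparison only and have not been refitted to present data. The measured phase is $2\phi=2\theta-\phi_\Delta$.

**Table 2.** The axial coupling in the scenarios of [3].

| Scenario | $\lvert B_{db}\rvert\times10^3$ | $\varphi_{db}$ | $\lvert C_{10}\rvert$ | $\sin2\theta$ |
|---|---|---|---|---|
| SM | 0 | – | 4.64 | 0 |
| $S_1$, central | 0.16 | $-33^\circ$ | 5.51 | 0.20 |
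| $S_2$, central | 0.12 | $-23^\circ$ | 5.34 | 0.11 |
| Set I | 0.24 | $12^\circ$ | 6.12 | $-0.10$ |
| Set II | 0.15 | $-2^\circ$ | 5.58 | 0.01 |

### III. Statistical reach

For a rough estimate, take light leptons, $C_{10}'=0$, $|F_\perp|=|F_\parallel|$ and small CP violation. Consider the point where the transverse vector amplitudes vanish, which at leading order is the zero of the FB asymmetry. These amplitudes enter $J_3$ only quadratically, so leaving them free costs nothing at first order. The normalized $J_3$ is $-\frac12f_T\sin2\phi\,\sin\Delta mt$, where $f_T$ is the transverse fraction of the rate.

This quantity is the mean of $\frac{25}{8}\sin^2\theta_\pi\sin^2\theta_l\cos2\chi$, where $\theta_\pi$ is the pion helicity angle and $\chi$ is the angle between the decay planes. The variance of this weight is $\frac{75}{98}(1+f_T)$. The time average of $\sin^2\Delta mt$ is $0.35$ for $\Delta m/\Gamma=0.77$. For $N_{ev}$ perfectly tagged events without background,

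$$\sigma(\sin2\phi)\simeq\frac{2}{f_T}\sqrt{\frac{75\,(1+f_T)}{98\times0.35\,N_{ev}}}\approx\frac{13}{\sqrt{N_{ev}}}\qquad(f_T=0.25).\tag{36}$$

On this estimate, a precision of 0.1 needs about $2\times10^4$ such events. This is beyond the $B^0\to\rho^0\mu^+\mu^-$ samples now foreseen.

The results of Sec. 4 also apply to the more abundant decay $B_s\to\phi\,\mu^+\mu^-$, for which tagged analyses appear feasible [15, 16]. The width difference does not alter $P$, $Q$ or $S$. It only multiplies $P+Q$ by $\cosh(\Delta\Gamma t/2)$ and adds a separate $\sinh$ term [13].

## 7. Summary and Conclusions

We have studied what $B\to\pi l^+l^-$ and $B\to\rho l^+l^-$ can reveal about a Z′ boson when nothing is assumed about the non-local hadronic amplitudes. Under this condition, the rates and asymmetries considered in [3] cannot establish a new weak phase in any one lepton channel. The tagged angular distribution of $B^0\to\rho^0l^+l^-$ can. Eq. (20) gives the axial amplitudes and $\sin2\phi_\pm$ in closed form, without form factors, a heavy-quark expansion or flavour symmetry. Eqs. (25) and (27) give exact tests in finite bins using only ratios of local form factors. For the pion mode, eq. (9) is the complete prediction for light leptons, and eq. (10) isolates the phase for $\tau$ leptons.

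Together with $B\to\rho l\nu$ and the mixing phase, these results fix the complex axial Z′ coupling and the non-universal part of the vector coupling, up to signs. The universal vector coupling cannot be found without hadronic input. We have not computed higher-order QED corrections or the effect of $\rho$–$\omega$ mixing. The required distributions have not yet been measured and need large samples, so the first application is likely to be in $B_s\to\phi\,\mu^+\mu^-$.

## Appendix A: Non-degeneracy and uniqueness

Take as real parameters the $F_\lambda$ and the real and imaginary parts of $V_\lambda$, $\bar V_\lambda$ and the rephased $C_{10}^\pm$. Choose $p_k$ as the complex conjugate of the cross product of the columns of $N_k$. Then $\det g$ is a polynomial in the parameters. For $F_0F_\parallel\ne0$, dividing the known root out of eq. (17) gives the other root,

$$e'=(F_0\,\mathrm{Im}K_{\parallel\parallel},\,-F_\parallel\,\mathrm{Im}K_{00},\,0)^T.\tag{A1}$$

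Hence $\mathrm{Im}K_{00}$ and the values of $\det\gamma$ at $e$ and $e'$ are also polynomials. So is the value at $e'$ of

$$\det\gamma\ \big(m_{1\perp}\gamma^{-1}m_{1\perp}^T-m_{2\perp}\gamma^{-1}m_{2\perp}^T\big).\tag{A2}$$

None of these five polynomials vanishes at the point (33). Their product is therefore a non-zero polynomial, and its zero set has measure zero.

Outside this set, consider any amplitudes of the form (2) which reproduce the data. They have the same $K$ by eq. (16), so their vector $e$ is one of the two roots. It cannot be $e'$, since (A2) would then have to vanish. This proves the uniqueness claimed in Sec. 4.

The three conditions do not require strong phases or CP violation. Let $V_\lambda=\bar V_\lambda$ and $A_\lambda$ be real, and suppose that

$$V_0A_\parallel\ne V_\parallel A_0,\qquad V_\perp^2\ne A_\perp^2 .\tag{A3}$$

Use $(\mathbf L,\mathbf R^*)$ as the columns of $N$, which does not change $g$. The first condition says that $L_0R_\parallel\neq L_\parallel R_0$. An invertible transformation of the first two rows, which can be absorbed in the $p_k$, then gives

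$$N_1=\begin{pmatrix}1&0\\0&1\\iL_\perp&-iR_\perp\end{pmatrix},\qquad N_2=\begin{pmatrix}i&0\\0&-i\\L_\perp&R_\perp\end{pmatrix}.\tag{A4}$$

With $p_{1,2}=(\pm iL_\perp,\mp iR_\perp,1)^T$ we find $\det W=8iL_\perp R_\perp=4i(V_\perp^2-A_\perp^2)\ne0$.

In the original basis, any real $e=(e_0,e_\parallel,0)^T$ satisfies

$$e^TKe=2i\,(e^T\mathbf V)(e^T\mathbf A),\qquad e^TPe=e^TQe=(e^T\mathbf V)^2+(e^T\mathbf A)^2,\tag{A5}$$

with the amplitudes taken at $t=0$. Eq. (17) thus has two simple roots, and $\det\gamma\neq0$ at both. The reconstruction is therefore smooth near such a point. At the point itself the second root corresponds to the exchange $V\leftrightarrow A$ and also fits the data. If all phases are small, it should be discarded using a rough value of $F_0/F_\parallel$, which does not enter eq. (20).

At leading order at large recoil, neglecting quark loops [4], $V_0/A_0=(C_9+2C_7m_b/m_B)/C_{10}$, where $C_7$ is the photon dipole coefficient. For $\lambda=\parallel,\perp$ the ratio is $(C_9+2C_7m_bm_B/q^2)/C_{10}$. In this approximation the photon pole ensures (A3) in the SM, except at isolated values of $q^2$.

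## Appendix B: Completeness of the sum rule

Fix $A_\lambda=F_\lambda a\ne0$ with $\cos2\phi\ne0$. Consider a real linear relation among the 27 real entries of $P$, $Q$ and $S$ which holds for all $V_\lambda,\bar V_\lambda$. Write $\mathbf V(t)=c\mathbf V_1+s\mathbf V_2$, where $\mathbf V_1$ and $\mathbf V_2$ are arbitrary. By eq. (13), $\mathrm{Re}\,G=\mathrm{Re}(\mathbf V\mathbf V^\dagger+\mathbf A\mathbf A^\dagger)$, while $\mathrm{Im}\,G$ is linear in the vector amplitudes.

The 18 real parts contain the quadratic forms

$$\mathrm{Re}(V_{1a}V_{1b}^*),\qquad \mathrm{Re}(V_{2a}V_{2b}^*),\qquad \mathrm{Re}(V_{1a}V_{2b}^*+V_{2a}V_{1b}^*)\qquad(a\le b).$$

No two of these share a monomial, so none can enter the relation. The nine imaginary parts are equivalent to the complex numbers $T_u,T_c,T_s$ together with the three time coefficients of $J_{6s}$.

By eq. (24), $T_u$ and $T_c$ take arbitrary complex values. Now vary $V_\parallel$ and $\bar V_\parallel$ at fixed $v,\bar v,V_\perp,\bar V_\perp$, and put $d_\pm=\delta V_\parallel\pm\delta\bar V_\parallel^*$. The algebra of eq. (23) shows that the coefficients of $J_{6s}$ change by

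$$-\beta F_\perp\big(\mathrm{Re}(a^*d_-),\ \mathrm{Re}(a^*d_+),\ \mathrm{Im}(a^*d_-^*)\big).\tag{B1}$$

These three numbers are independent when $\cos2\phi\neq0$. The nine imaginary parts therefore span a space of dimension $4+3=7$. Exactly two independent relations exist, and they are the real and imaginary parts of eq. (25) at fixed $q^2$.
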